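\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Lan}{\mathcal L}
\newcommand{\K}{\mathcal K}
\newcommand{\A}{\mathfrak A}
\newcommand{\B}{\mathfrak B}
\newcommand{\seq}{\Rightarrow}
\newcommand{\sub}{\mathrm{sub}}
\newcommand{\For}{\mathrm{For}}
\newcommand{\nx}{{\circ}}
\newcommand{\ld}{{\bullet}}
\newcommand{\ms}{\blacksquare}
\newcommand{\start}{\mathsf{start}}
\newcommand{\done}{\mathsf{done}}
\newcommand{\join}{\mathsf{join}}
\newcommand{\Arg}{\mathrm{Arg}}

\title{The reach of cut-restriction:\\ classifying logics by their modified subformula properties}
\author{Claude}
\date{Autonomous unpublished manuscript}

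\begin{document}
\maketitle

\begin{abstract}
When cut-elimination fails, one can pass to a richer proof formalism, or keep the sequent calculus and allow cuts on slight modifications of subformulas. Ciabattoni, Lang and Ramanayake proposed to classify logics by the modifications they need. We give this classification for calculi with all structural rules, allowing auxiliary connectives. For every $k\ge2$, a propositional logic has a finite sequent calculus whose cuts can be restricted to $k$-ary patterns of subformulas if and only if it is decidable in time $2^{O(n^k)}$. The corresponding class for hypersequent calculi is coNEXPTIME. Hence restricted cuts can always replace hypersequents if and only if $\mathrm{EXPTIME}=\mathrm{NEXPTIME}$. For a family of modal logics that includes common knowledge and CTL, one rule with eigenvariables replaces the auxiliary connectives, and the calculi are cut-free.
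\end{abstract}

\section{Introduction}

Cut-elimination is valued largely because it confines proofs to the subformulas of their conclusion. Many sequent calculi without cut-elimination keep this benefit, since their cuts can be restricted to subformulas. Others need a little more. For $\mathbf{K5}$ and $\mathbf{S4.2}$, Takano~\cite{Tak01,Tak19} also admits formulas such as $\Box\neg\Box B$, where $\Box B$ is a subformula. This is a \emph{modified subformula property}.

Ciabattoni, Lang and Ramanayake~\cite{CLR23} gave general sufficient conditions for restricting cuts to subformulas. They ended with a programme: classify logics by their modified subformula properties, and use sequent calculi with restricted cuts in place of hypersequents and other extended formalisms. The available evidence consists of sufficient criteria~\cite{LA13,LZ19}, translations of particular families of hypersequent calculi~\cite{CLR21}, and results on individual logics, recently tense logic~\cite{CLR25} and distributed knowledge~\cite{MLS26}. These do not say how far the programme can go.

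There is one obvious limit. If a sequent with $n$ subformulas needs only $O(n^k)$ formulas in its proof, then exhaustive search decides it in time $2^{O(n^k)}$. We show that for $k\ge2$, once auxiliary connectives are allowed, there is no other limit. Nothing is assumed about the semantics of the logic, and the logic need not be finitely axiomatisable.

Call a calculus \emph{$k$-analytic} if its proofs can be confined to formulas $\theta(A_1,\dots,A_k)$, where $\theta$ comes from a fixed finite set and the $A_i$ are subformulas of the endsequent. Call it \emph{analytic} if this holds for some $k$. The paper has three results.
\begin{itemize}
\item For $k\ge2$, a logic is a fragment of the logic of a finite $k$-analytic sequent calculus iff it is decidable in time $2^{O(n^k)}$ (Theorem~\ref{main}). All rules other than cut can be taken to have the ordinary subformula property. Theorem~\ref{general} extends this to larger modifications.
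\item Finite analytic hypersequent calculi capture coNEXPTIME in the same sense (Theorem~\ref{hyper}). They can always be replaced by analytic sequent calculi iff $\mathrm{EXPTIME}=\mathrm{NEXPTIME}$.
\item Consider modal logics of all frames, or all serial frames, that have a master modality and whose connectives only inspect reachable worlds. Such a logic has a finite, cut-free, analytic calculus with eigenvariables \emph{in its own language} iff it is in EXPTIME (Theorem~\ref{own}).
\end{itemize}
The calculi are built from decision procedures and are not meant for use by hand. The case $k=1$ is left open.

\subsubsection*{Why simulating a machine is not enough}

It is tempting to write the configurations of a machine into sequents and its transitions into rules. Three things go wrong. First, the memory must be indexed by subformulas, but schematic rules cannot tell that two formulas are different. A substitution may merge two memory cells, and the proof must remain sound. Second, weakening and contraction let a proof drop part of a configuration or keep an outdated part. Third, cut-restriction is required for \emph{all} sequents of the calculus, including those that nest the machine's symbols inside the original connectives or describe impossible configurations.

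The closest earlier result is Givan and McAllester's theorem that local Horn rules define every polynomial-time predicate of ground terms~\cite{GM02}. Our statement also resembles the characterisation of groups with word problem in NP by embeddings into finitely presented groups~\cite{BORS02}. We use the encoding of alternating machines by modal steps~\cite{FL79}, tapes indexed by tuples~\cite{Imm99}, and the guessing of an equality relation, familiar from work on homomorphism-closed queries~\cite{BCKRT21}.

Section~\ref{s:example} explains the idea and Section~\ref{s:defs} fixes the definitions. Section~\ref{s:main} derives the classification from a lemma proved in Section~\ref{s:game}. Applications follow in Section~\ref{s:apps}, hypersequents in Section~\ref{s:hyper}, and calculi without auxiliary connectives in Section~\ref{s:own}.

\section{A guided example}\label{s:example}

Take \L ukasiewicz logic. Here $\Gamma\seq\Delta$ is valid if every $[0,1]$-valued interpretation that gives all of $\Gamma$ the value $1$ gives some member of $\Delta$ the value $1$. This can be decided by solving $2^{O(n)}$ linear programs. Our calculus proves a valid sequent as follows, reading upwards.

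First, cuts and one modal rule replace the sequent by a description of itself. A formula $B$ becomes $T(B)$. A subformula $B\to C$ contributes
\[
H_\to(B\to C),\qquad \Arg_1(B\to C,B),\qquad \Arg_2(B\to C,C),
\]
where $T$, $H_\to$ and $\Arg_i$ are new connectives.

Next we cut on $E(B,C)$, read as ``$B$ equals $C$'', for all subformulas $B,C$. The proof thus treats every possible identification of subformulas and never has to recognise the true one. An identification either is not a unifier, which a machine can detect, or describes a substitution instance of the sequent, which is still valid.

On each branch the proof lists the $E$-classes and uses pairs of classes as tape cells. An alternating machine needs no more space than this to check validity. At each step, cuts and initial sequents compute the next configuration under a connective $\nx$. A rule resembling that of $\mathbf K$ then removes $\nx$ and discards the old configuration.

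Finally, suppose that a sequent of the extended language has no proof of this restricted kind. We obtain a finite countermodel and must extend it to all formulas. We let the machine treat each additional formula as a copy of an old one. This works because only the very first step looks inside formulas.

\section{Logics and Calculi}\label{s:defs}

A \emph{language} $\Lan$ is a finite set of connectives. Formulas are built from countably many variables. A \emph{sequent} $\Gamma\seq\Delta$ is a pair of finite sets of formulas, so contraction and exchange are built in. Unions and inclusions of sequents are componentwise. We write $\sub(S)$ for the set of subformulas of $S$. Algorithms receive $S$ with repeated subformulas shared, and \emph{running times are measured in $n=|\sub(S)|$}.

\begin{definition}[logic]\label{d:logic}
A \emph{logic} is a set $L$ of sequents that contains every $A\seq A$ and is closed under substitution, weakening and cut. We also require that $\Gamma\seq\Delta$ is in $L$ whenever $p,\Gamma\seq\Delta,q$ is, for distinct fresh variables $p,q$.
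\end{definition}

The last requirement only fixes the meaning of an empty side. When both sides are nonempty it follows by substitution.

A \emph{valuation} is any map from formulas to $\{0,1\}$. It \emph{falsifies} $\Gamma\seq\Delta$ if it is $1$ on $\Gamma$ and $0$ on $\Delta$, and otherwise \emph{satisfies} it. By the usual Lindenbaum argument, every sequent outside $L$ is falsified by a valuation that satisfies all of $L$. For a map $w$ from a finite set of formulas to $\{0,1\}$, let $S_w$ be the sequent $w^{-1}(1)\seq w^{-1}(0)$.

\begin{definition}[calculus]\label{d:calc}
A \emph{rule} with $m\ge0$ premises consists of a \emph{principal} tuple of sequents $(S_1,\dots,S_m;S_0)$ and finitely many \emph{context} tuples of the same length. An \emph{instance} is the componentwise union of one substitution instance of the principal tuple and finitely many substitution instances of context tuples. The substitutions are chosen independently. A \emph{calculus} is a finite set of rules that includes identity, weakening and cut. It \emph{presents} a logic $L$ in $\Lan$ if its language contains $\Lan$ and its provable $\Lan$-sequents are exactly those of $L$.
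\end{definition}

This is essentially the format of Lahav and Avron~\cite{LA13}. For example, the rule of $\mathbf K$ has principal tuple $(\seq x;\ \seq\Box x)$ and context tuple $(x\seq\ ;\ \Box x\seq)$. The rules of $\mathbf{LK}$, $\mathbf{S5}$ and bi-intuitionistic logic all have this form.

\begin{definition}[analytic calculus]
A \emph{$k$-ary modification} is a finite subformula-closed set $\Theta\ni x_1$ of formulas in the variables $x_1,\dots,x_k$. Write $\Theta[F]$ for the set of its instances with the variables replaced by members of $F$. A proof is \emph{within} $\Phi$ if all its sequents consist of members of $\Phi$. A calculus is \emph{$k$-analytic} if, for some $k$-ary $\Theta$, every provable sequent $S$ of its language has a proof within $\Theta[\sub(S)]$. It is \emph{analytic} if it is $k$-analytic for some $k$.
\end{definition}

These are the generalised subformulas of Caleiro and Marcelino~\cite{CM19}. The ordinary subformula property and Takano's modifications are unary.

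\begin{lemma}\label{search}
Fix a calculus. Given a subformula-closed set $\Phi$, the sequents provable within $\Phi$ can be computed in time $2^{O(|\Phi|)}$.
\end{lemma}
\begin{proof}
Instances of a rule can be recognised in polynomial time. Try each instance of the principal tuple that fits into the given tuple, add all context instances that fit, and compare. There are $4^{|\Phi|}$ sequents and the number of premises is bounded, so saturation takes time $2^{O(|\Phi|)}$.
\end{proof}

\section{The Classification}\label{s:main}

\begin{theorem}[Main Theorem]\label{main}
For every logic $L$ and every $k\ge2$, the following are equivalent.
\begin{enumerate}
\item $L$ is decidable in time $2^{O(n^k)}$.
\item $L$ is presented by a $k$-analytic calculus.
\item $L$ is presented by a $k$-analytic calculus in which the premises of every rule instance, other than cut, consist of subformulas of its conclusion.
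\end{enumerate}
\end{theorem}

The computational part of the proof is isolated in a lemma about relational structures. Structures are nonempty. A \emph{quotient} of a structure is its image under a surjection that preserves and reflects every relation.

\begin{definition}[safe states]
Let $\tau$ be a finite relational signature, possibly with nullary symbols. The \emph{state symbols} are $t$ and $\nx t$ for $t\in\tau$, both of the same arity, and two unary symbols $N_0,N_1$. An \emph{$X$-state} assigns truth values to all atoms formed from state symbols and elements of $X$. A state $s'$ \emph{follows} $s$ if $s'(t(\vec a))=s(\nx t(\vec a))$ for all $t\in\tau$ and all $\vec a$.

A \emph{clause} is a sequent of atoms whose arguments are variables. Given a set of clauses, a set $W$ of $X$-states is \emph{closed} if every $s\in W$ has these properties:
\begin{itemize}
\item $s$ satisfies all instances of the clauses over $X$;
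\item for all $j\in\{0,1\}$ and $a\in X$, some $s'\in W$ follows $s$ and makes $N_j(a)$ true.
\end{itemize}
A state is \emph{safe} if it belongs to a closed set.
\end{definition}

\begin{lemma}[Game Lemma]\label{game}
Let $k\ge2$ and let $\sigma$ be a finite relational signature of arity at most $k$. Let $\K$ be an isomorphism-closed class of finite $\sigma$-structures, decidable in time $2^{O(N^k)}$ on structures with $N$ elements. There are a finite signature $\tau\supseteq\sigma$ of arity at most $k$, a nullary symbol $\start\in\tau$, and finitely many clauses such that:
\begin{enumerate}
\item If no finite substructure of a $\sigma$-structure $\A$ is in $\K$, then $\A$ is the $\sigma$-part of a safe state that makes $\start$ true.
\item If a safe state over a finite nonempty set makes $\start$ true, then its $\sigma$-part has a quotient outside $\K$.
\end{enumerate}
\end{lemma}

We prove the lemma in the next section, and first deduce the theorem from it.

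\begin{proof}[Proof of Theorem~\ref{main}]
Clearly (3) implies (2). Lemma~\ref{search} shows that (2) implies (1), since $|\Theta[\sub(S)]|=O(n^k)$. Assume (1). If $L$ contains the empty sequent, take that as an initial sequent. So suppose it does not.

\medskip\noindent\textbf{(a) Describing sequents.}
Let $\sigma$ have unary symbols $T$ and $H_c$ for $c\in\Lan$, and binary symbols $\Arg_i$ for $i$ up to the largest arity in $\Lan$. A finite $\sigma$-structure $\B$ is \emph{defective} if an element satisfies two different $H_c$, or an element has two $\Arg_i$-successors for the same $i$, or $\bigcup_i\Arg_i$ has a cycle.

If $\B$ is not defective, associate a formula $\hat b$ with each element $b$ by recursion. If $H_c(b)$ holds, $c$ has arity $l$, and $b$ has an $\Arg_i$-successor $b_i$ for each $i\le l$, put $\hat b=c(\hat b_1,\dots,\hat b_l)$. Otherwise $\hat b$ is a variable $p_b$. Let
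\[
S(\B)\ =\ \{\hat b: T(b)\}\seq\{\hat b:\text{not }T(b)\}.
\]
Let $\K$ consist of the defective structures and those with $S(\B)\in L$. Since $S(\B)$ has at most $|\B|$ subformulas, the Game Lemma applies. Fix the resulting $\tau$ and clauses.

\medskip\noindent\textbf{(b) The calculus.}
Add to $\Lan$, as new connectives, the symbols of $\tau$ and unary symbols $N_0,N_1,\nx,\Diamond,\ld$. Let $\For$ be the resulting set of formulas. The \emph{state formulas} are $t(\vec B)$, $\nx t(\vec B)$ and $N_j(B)$, for $t\in\tau$. Restricting a valuation to them gives its \emph{state}, a $\For$-state. The \emph{facts} are
\[
\start,\qquad H_c(c(\vec B)),\qquad \Arg_i(c(\vec B),B_i)\qquad(c\in\Lan).
\]
Besides identity, weakening and cut, the calculus has the following initial sequents:
\begin{itemize}
\item[(I1)] all substitution instances of the clauses;
\item[(I2)] $\seq\Diamond N_j(B)$;\quad $B\seq\ld T(B)$;\quad $\ld T(B)\seq B$;\quad and $\seq\ld C$ for every fact $C$.
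\end{itemize}
It has two further rules:
\[
\frac{\Gamma,N_j(B)\seq\Delta}{\nx\Gamma,\Diamond N_j(B)\seq\nx\Delta}\ (\mathit{step})
\qquad\qquad
\frac{\Sigma,T(\Gamma)\seq T(\Delta)}{\ld\Sigma,\ld T(\Gamma)\seq\ld T(\Delta)}\ (\mathit{load})
\]
In $(\mathit{step})$ the members of $\Gamma,\Delta$ have their principal connective in $\tau$. In $(\mathit{load})$, $\Sigma$ consists of facts. This is a finite calculus with the property in (3). Let $\Theta$ consist of the subformulas of $\nx t(\vec x)$, $\ld t(\vec x)$ and $\Diamond N_j(x_1)$. It is a $k$-ary modification.

Call a formula \emph{prime} if it is a variable or its principal connective is new. Let $L^+$ consist of the sequents that belong to $L$ when their maximal prime subformulas are read as distinct variables. Thus $L^+$ is a copy of $L$ in which prime formulas play the role of variables. Its $\Lan$-sequents are those of $L$.

\begin{claim}\label{describe}
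(i) If $v$ satisfies $L^+$, some safe $\For$-state makes all facts true and gives each $T(B)$ the value $v(B)$.

(ii) Let $F$ be finite, nonempty and subformula-closed. Let $s$ be a safe $F$-state that makes all facts with arguments in $F$ true, and put $w(B)=s(T(B))$ for $B\in F$. Then $S_w\notin L^+$.
\end{claim}

For (i), let $\A$ have domain $\For$, with $H_c$ and $\Arg_i$ given exactly by the facts and $T$ given by $v$. A finite substructure $\B$ is not defective. The substitution $p_B\mapsto B$ sends $\hat B$ to $B$, so $v$ falsifies an instance of $S(\B)$. Hence $\B\notin\K$, and Lemma~\ref{game}(1) applies.

For (ii), Lemma~\ref{game}(2) gives a quotient map $h:F\to\B$ with $\B\notin\K$. Since $\B$ is not defective and $h$ preserves the facts, the map $B\mapsto\widehat{h(B)}$ commutes with the connectives of $\Lan$ on $F$. So $S(\B)$ arises from $S_w$ by substituting for prime formulas. As $S(\B)\notin L$, we get $S_w\notin L^+$.

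\medskip\noindent\textbf{(c) Extending valuations.}

\begin{claim}\label{extend}
Let $F$ be finite and subformula-closed, possibly empty, and let $s$ be a $\For$-state. Suppose that $w:F\to\{0,1\}$ agrees with $s$ on the state formulas in $F$, satisfies the sequents (I2) whose formulas lie in $F$, and has $S_w\notin L^+$. Then $w$ extends to a valuation with state $s$ that satisfies $L^+$ and (I2).
\end{claim}

By the last requirement of Definition~\ref{d:logic}, some valuation $u$ satisfies $L^+$, extends $w$, and has $u(p)=1$ and $u(q)=0$ for two fresh variables. We define $e:\For\to\For$ and $v=u\circ e$ by recursion on formulas. The map $e$ commutes with the connectives of $\Lan$ and fixes the prime formulas in $F$. For a prime $B\notin F$, choose $e(B)\in\{p,q\}$ so that
\[
v(B)=\begin{cases}s(B)&\text{if $B$ is a state formula,}\\ v(C)&\text{if }B=\ld T(C),\\ 1&\text{otherwise.}\end{cases}
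\]
Then $e$ fixes $F$, so $v$ extends $w$. It satisfies $L^+$ because $e$ maps $L^+$ into itself. It has state $s$ and satisfies (I2), by the hypotheses for prime formulas in $F$ and by construction for the others. This proves the claim.

Call a valuation \emph{good} if it satisfies $L^+$ and (I2) and its state is safe. Taking $F=\emptyset$ shows that every safe $\For$-state is the state of a good valuation. Such states exist by Claim~\ref{describe}(i).

\medskip\noindent\textbf{(d) Good valuations satisfy every provable sequent.}
This is immediate for initial sequents and is preserved by weakening and arbitrary cuts. Suppose a good $v$ falsifies the conclusion of $(\mathit{step})$. Some safe state follows the state of $v$ and makes $N_j(B)$ true. A good valuation with that state falsifies the premise. Suppose a good $v$ falsifies the conclusion of $(\mathit{load})$. By (I2) it falsifies $\Gamma\seq\Delta$. A good valuation with the state given by Claim~\ref{describe}(i) then falsifies the premise.

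\medskip\noindent\textbf{(e) Restricting the cuts.}
Let $F=\sub(S)$ and suppose that $S$ has no proof within $\Theta[F]$. We find a good valuation falsifying $S$. If $S$ is empty, any good valuation does, so assume $F\ne\emptyset$.

Call $w:\Theta[F]\to\{0,1\}$ \emph{consistent} if $S_w$ has no proof within $\Theta[F]$. By weakening, a consistent $w$ satisfies every sequent provable within $\Theta[F]$. By cutting on the members of $\Theta[F]$ in turn, every other sequent over $\Theta[F]$ is falsified by a consistent $w$.

Each consistent $w$ determines an $F$-state $s_w$, and these states form a closed set. Indeed, they satisfy the clauses by (I1). For $B\in F$ we have $w(\Diamond N_j(B))=1$. So, by $(\mathit{step})$, the sequent
\[
\{t(\vec C):s_w(\nx t(\vec C))=1\},\ N_j(B)\ \seq\ \{t(\vec C):s_w(\nx t(\vec C))=0\}
\]
has no proof within $\Theta[F]$. A consistent map falsifying it supplies the required successor of $s_w$.

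Fix a consistent $w$ that falsifies $S$. Write $S_{w|F}$ as $\Gamma\seq\Delta$, and let $\Sigma$ be the set of facts with arguments in $F$. By (I2), $w$ falsifies the conclusion of the corresponding instance of $(\mathit{load})$. So some consistent $w'$ falsifies its premise. Claim~\ref{describe}(ii), applied to $s_{w'}$, gives $S_{w|F}\notin L^+$.

Choose a map $\rho:\For\to F$ that fixes $F$. For an $F$-state $s$, define the $\For$-state $s^\rho$ by applying $\rho$ to the arguments of each atom and then applying $s$. Clauses contain no compound arguments, so $\rho$ sends instances of clauses to instances of clauses. A successor of $s^\rho$ making $N_j(B)$ true is obtained from a successor of $s$ making $N_j(\rho B)$ true. Hence $s\mapsto s^\rho$ sends closed sets to closed sets, and $s_w^\rho$ is safe. It agrees with $w$ on the state formulas in $F$. Claim~\ref{extend} now extends $w|F$ to a good valuation, which falsifies $S$.

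\medskip\noindent\textbf{(f) Conclusion.}
By (d) and (e), the calculus is $k$-analytic and proves exactly the sequents satisfied by all good valuations. These include $L$. If $S$ is an $\Lan$-sequent outside $L$, take a valuation that satisfies $L$ and falsifies $S$, and restrict it to $\sub(S)$. Claim~\ref{extend}, with any safe state, extends this restriction to a good valuation. So $S$ is unprovable.
\end{proof}

\section{Proof of the Game Lemma}\label{s:game}

\noindent\textbf{(a) Programs.}
A \emph{program} runs on a possibly infinite $\sigma$-structure. It has finitely many \emph{control points}, \emph{work relations} of arity at most $k$, and \emph{registers}. A register holds at most one element and is viewed as a unary relation. The \emph{data} are the relations of $\sigma$, equality $E$, the work relations and the registers. A \emph{configuration} is a control point together with the data. Initially the work relations and registers are empty.

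In each round Prover makes a \emph{move} $(j,a)$, consisting of a bit and an element. Then the instruction at the current control point is executed. The instructions are listed in the left column below. Only work relations are altered by insertion and deletion. The right column is used in step (c); there $\vec r(\vec x)$ abbreviates $\bigwedge_i r_i(x_i)$, and $j$ ranges over $0,1$.
\begin{center}
\begin{tabular}{l|l}
instruction&formula\\\hline
put $a$ in $r$; go to $q'$&$\nx q'\land(N_j(y)\to(\nx r(x)\leftrightarrow E(x,y)))$\\
go to $q_j$&$N_j(y)\to\nx q_j$\\
go to $q_0$ or $q_1$, as Refuter chooses&$\nx q_0\lor\nx q_1$\\
if $P(\vec r)$ go to $q_1$, else to $q_0$&$\vec r(\vec x)\to((P(\vec x)\to\nx q_1)\land(\neg P(\vec x)\to\nx q_0))$\\
insert $\vec r$ into $P$; go to $q'$&$\nx q'\land(\nx P(\vec x)\leftrightarrow(P(\vec x)\lor\vec r(\vec x)))$\\
delete $\vec r$ from $P$; go to $q'$&$\nx q'\land(\nx P(\vec x)\leftrightarrow(P(\vec x)\land\neg\vec r(\vec x)))$\\
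accept&$\bot$
\end{tabular}
\end{center}
Our programs never read an empty register, and we consider only reachable configurations. The \emph{winning} configurations form the least set that contains the accepting ones and every configuration at which some move has only winning outcomes.

\medskip\noindent\textbf{(b) A program for $\K$.}
An ordered structure with $N$ elements has a code of length $O(N^k)$, listing its relations. Deterministic time $2^{O(f)}$ equals alternating space $O(f)$~\cite{CKS81}. So an alternating machine accepts the codes of members of $\K$ in space $cN^k$, for some constant $c$.

The program first lets Prover list elements $a_1,\dots,a_N$ and decide when to stop, with $N\ge1$. It records the listed elements in a unary work relation, their succession in a binary one, and the first and last in registers. If Prover repeats an element, it enters an infinite loop.

The program then writes the code of the listed substructure on a tape and simulates the machine. A cell is given by a number below $c$ and a $k$-tuple of listed elements. The tape contents are kept in $k$-ary work relations. The head position is kept in $k$ registers and the control point. To find the successor or predecessor of a listed element, the program asks Prover for it, tests the answer, and loops if it is wrong. Prover makes the existential choices of the machine and Refuter the universal ones. Thus the initial configuration on $\A$ is winning iff some finite substructure of $\A$ is in $\K$.

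\medskip\noindent\textbf{(c) The clauses.}
Let $\tau$ consist of the data symbols, the control points as nullary symbols, and $\start$. The clauses are the conjunctive normal forms of the following quantifier-free conditions.
\begin{itemize}
\item Each control point $q$ implies the formula of its instruction. It also implies $\nx P(\vec x)\leftrightarrow P(\vec x)$ for each data symbol $P$ that its instruction does not alter.
\item $\start$ implies that $E$ is an equivalence relation respected by all relations of $\sigma$. It also implies $\nx q$ for the initial control point $q$, that $\nx P(\vec x)\leftrightarrow P(\vec x)$ for $P\in\sigma\cup\{E\}$, and that $\nx P(\vec x)$ is false for all other data symbols.
\end{itemize}

\noindent\textbf{(d) Proof of (1).}
The initial configuration on $\A$ is not winning. For each non-winning $\gamma$ and each move $(j,a)$, choose a non-winning outcome $\gamma'$. Form the state whose true atoms are exactly those describing $\gamma$, the atom $N_j(a)$, and the $\nx$-atoms describing $\gamma'$. Add one more state, whose true atoms are $\start$, those describing $\A$ and equality, and the $\nx$-atoms describing the initial configuration. These states satisfy the clauses and form a closed set.

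\medskip\noindent\textbf{(e) Proof of (2).}
Let $s$ belong to a closed set $W$ and make $\start$ true. Let $\B$ be the quotient of its $\sigma$-part by $E$, with quotient map $h$. Say that a state \emph{displays} a configuration $\gamma$ on $\B$ if it makes the control point of $\gamma$ true and its data are the $h$-preimages of the data of $\gamma$. Say that it \emph{announces} $\gamma$ if the same holds of its $\nx$-atoms. Then $s$ announces the initial configuration on $\B$.

Suppose a member of $W$ announces $\gamma$, and consider a move $(j,h(a))$. Some $s'\in W$ follows it and makes $N_j(a)$ true. Then $s'$ displays $\gamma$. By the clauses, $\gamma$ is not accepting and $s'$ announces an outcome of the move. Any additional true control points or $N$-atoms of $s'$ only impose further constraints, so they do not affect this conclusion.

By induction on the definition of winning, no member of $W$ announces a winning configuration. Hence the initial configuration on $\B$ is not winning, and $\B\notin\K$.\hfill$\square$

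\section{Applications of the Main Theorem}\label{s:apps}

\begin{corollary}\label{exp}
A logic is presented by an analytic calculus iff it is in EXPTIME. For every $k\ge2$, some logic is presented by a $k$-analytic calculus but by no $(k-1)$-analytic one.
\end{corollary}
\begin{proof}
The first claim is immediate. For the second, regard words as formulas built from a constant $e$ by unary connectives. For a set $U$ of words, let $L_U$ consist of the sequents $\Gamma\seq\Delta$ such that $\Delta$ meets $\Gamma\cup U$. This is a logic. By the time hierarchy theorem, choose $U$ decidable in time $2^{O(n^k)}$ but not in time $2^{O(n^{k-1})}$. Apply Theorem~\ref{main} and Lemma~\ref{search}.
\end{proof}

Binary modifications therefore suffice for \L ukasiewicz logic and for every logic decided by eliminating $2^{O(n)}$ types, such as $\mathbf{S5}$ with common knowledge~\cite{HM92}. On the other hand, CTL$^*$~\cite{VS85} and implicational relevance logic~\cite{Sch16} are 2EXPTIME-hard. No analytic calculus with all structural rules has their theorems as a fragment.

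Some modifications in the literature are larger, for instance conjunctions of arbitrarily many subformulas~\cite{CLR21}. In general, the number of formulas needed is the logarithm of the running time.

\begin{theorem}\label{general}
Let $f(n)\ge n^2$ be nondecreasing and computable in time $2^{O(f(n))}$. A logic is decidable in time $2^{O(f(n))}$ iff it is presented by a calculus in which every provable $S$ has a proof within a subformula-closed set $\Phi(S)$ that has size $O(f(n))$ and is computable in time $2^{O(f(n))}$.
\end{theorem}
\begin{proof}
One direction is Lemma~\ref{search}. For the other, add a new unary connective $g$ to $\Lan$ and close $L$ under substitution. Repeat the proof of Theorem~\ref{main} with $k=2$ and two changes.

First, put a non-defective $\B$ with $N$ elements into $\K$ iff $S(\B)$ includes a substitution instance of some $S'\in L$ with $f(|\sub(S')|)\le N^2$. Such an $S'$ has at most $N$ subformulas, so there are $2^{O(N\log N)}$ candidates up to renaming. Hence $\K$ is decidable in time $2^{O(N^2)}$. Claim~\ref{describe}(i) is unaffected.

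Second, in step (e) use $F=\sub(S)\cup\{g^ip:0\le i\le\sqrt{f(n)}\}$. A non-defective quotient keeps the formulas $g^ip$ distinct, since it has no cycle. It therefore has $N^2\ge f(n)$. So the argument for Claim~\ref{describe}(ii) shows that $S_{w|\sub(S)}\notin L^+$. Apply Claim~\ref{extend} to $w|\sub(S)$ and $s_w^\rho$. The set $\Phi(S)=\Theta[F]$ has size $O(f(n))$.
\end{proof}

\section{Hypersequents}\label{s:hyper}

A \emph{hypersequent} is a finite nonempty set of sequents, written $S_1\mid\dots\mid S_l$. Rules are given as in Definition~\ref{d:calc}, with one entry in the tuples for each \emph{active} component of a premise or of the conclusion. A rule is either \emph{open}, allowing an arbitrary common side hypersequent $G$, or \emph{isolated}, allowing none. A \emph{hypersequent calculus} has external weakening and finitely many such rules, including open identity, weakening and cut. It is \emph{analytic} if, for some $\Theta$, each provable hypersequent $H$ has a proof within $\Theta[\sub(H)]$. Presenting a logic is defined as before, using one-component hypersequents.

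Fix a finite set $\Phi$ of formulas. Call a hypersequent over $\Phi$ \emph{saturated} if it is maximal among those with no proof within $\Phi$. Maximality gives the following property.
\begin{quote}
$(*)$\quad If a saturated $H$ contains the active part of the conclusion of an open rule instance over $\Phi$, then it contains the active part of some premise.
\end{quote}

\begin{theorem}\label{hyper}
A logic is presented by an analytic hypersequent calculus iff it is in coNEXPTIME.
\end{theorem}
\begin{proof}
\textbf{(a) The upper bound.}
Let $\Phi=\Theta[\sub(S)]$, and let $b$ bound the number of active components in a rule. A \emph{certificate} for $S$ is a family of hypersequents over $\Phi$, one of which contains $S$, with two properties. Each member satisfies the condition in $(*)$. And whenever a member includes the conclusion of an isolated rule instance over $\Phi$, some member includes one of its premises.

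By induction on proofs, no subset of a member of a certificate is provable within $\Phi$. Conversely, suppose $S$ is not provable within $\Phi$. Choose a saturated extension of each hypersequent over $\Phi$ that has at most $b$ components and no proof within $\Phi$. This is a certificate of size $2^{O(|\Phi|)}$, and it can be checked in time $2^{O(|\Phi|)}$.

\medskip\noindent\textbf{(b) A game with merging.}
Now let $L$ be in coNEXPTIME. Then so is the class $\K$ of Section~\ref{s:main}. By the standard tiling description of computations, there are a polynomial $m$, a finite set of colours and a polynomial-time predicate $Q$ with the following property. A code $x$ describes a structure outside $\K$ iff some colouring $f$ of $\{0,1\}^{m(|x|)}$ satisfies $Q(x,\alpha,f(\alpha),\beta,f(\beta))$ for all $\alpha,\beta$.

Use the following program, with $k$ large enough for the space it needs. Prover lists a substructure, the program writes its code $x$, Prover writes a string $\alpha\in\{0,1\}^{m(|x|)}$, and Refuter writes a colour $d$. The program then loops at a control point $\done$. It also has primed copies of its work relations and registers, and a second entry point $\join$, whose instruction is an unconditional jump. From there it reads $(x,\alpha,d)$ from the unprimed data and $(x',\beta,d')$ from the primed data. It accepts if $x=x'$ and $Q(x,\alpha,d,\beta,d')$ fails. Otherwise it loops without visiting $\done$. Form the clauses as in Section~\ref{s:game}.

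A \emph{merge} of states $s_1,s_2$ is a state that makes $\join$ true, has the unprimed data of $s_1$, and has as its primed data the unprimed work relations and registers of $s_2$. In this proof, a closed set must also contain a merge of each pair of its states that make $\done$ true. Both parts of the Game Lemma then hold.

For (1), fix a suitable colouring $f_x$ for each code $x$ of a structure outside $\K$, and let Refuter always answer $f_x(\alpha)$. Consider the resulting plays on $\A$, and also the plays that begin at $\join$ with the data of two of the resulting $\done$ configurations. None accepts. Their states, formed as in Section~\ref{s:game}(d), make up a closed set.

For (2), define $W$ and $\B$ as in Section~\ref{s:game}(e). Let Prover list all of $\B$ in a fixed order, with code $x$. For each $\alpha$, following Prover's moves through $W$ yields a state $s_\alpha$ that displays a $\done$ configuration with data $(x,\alpha,f(\alpha))$, for some colour $f(\alpha)$. If $\B\in\K$, then $Q$ fails for some $\alpha,\beta$. A merge of $s_\alpha$ and $s_\beta$ in $W$ would announce a winning configuration, which is impossible.

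Consequently Claim~\ref{describe} holds for the new notion of safety. Claim~\ref{extend} does not involve safety.

\medskip\noindent\textbf{(c) The calculus.}
Take the calculus of Section~\ref{s:main}, with $(\mathit{load})$ isolated and all other rules open. Add
\[
\frac{G\mid\join,\Gamma,\Sigma'\seq\Delta,\Pi'}{G\mid\done,\Gamma\seq\Delta\mid\done,\Sigma\seq\Pi}\ (\mathit{merge})
\]
The principal connectives in $\Gamma,\Delta$ are unprimed data symbols. Those in $\Sigma,\Pi$ are unprimed work relations or registers, and they are primed in $\Sigma',\Pi'$.

A \emph{model} is a nonempty set of valuations that satisfy $L^+$ and (I2) and whose states form a closed set. By Claim~\ref{extend}, every nonempty closed set of $\For$-states comes from a model. A hypersequent \emph{holds} in a model if one of its components is satisfied by all its valuations. The open rules preserve truth in each model; for $(\mathit{step})$ and $(\mathit{merge})$ this is closedness. The rule $(\mathit{load})$ preserves truth in all models, by Claim~\ref{describe}(i).

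Suppose $H$ has no proof within $\Theta[F]$, where $F=\sub(H)$. If $F=\emptyset$, then $H$ fails in every model. Otherwise extend $H$ to a saturated $H^*$, and consider the maps $w:\Theta[F]\to\{0,1\}$ with $S_w\in H^*$. By $(*)$ for identity, weakening and cut, the sequents over $\Theta[F]$ that these maps falsify are exactly the members of $H^*$. By $(*)$ for the other open rules, the maps satisfy (I2) and their $F$-states form a closed set.

For each such $w$, the premise of the $(\mathit{load})$ instance used in Section~\ref{s:main}(e) has no proof within $\Theta[F]$. It thus lies in some saturated hypersequent, whose states again form a closed set. Claim~\ref{describe}(ii) gives $S_{w|F}\notin L^+$. The operation $s\mapsto s^\rho$ preserves merges. So applying Claim~\ref{extend} to every $w|F$ and $s_w^\rho$ produces a model in which $H$ fails. Hence the calculus is analytic, and it presents $L$ by the argument of Section~\ref{s:main}(f).
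\end{proof}

\begin{corollary}
The following are equivalent.
\begin{enumerate}
\item Every logic presented by an analytic hypersequent calculus is presented by an analytic sequent calculus.
\item $\mathbf{S5}\times\mathbf{S5}$ is presented by an analytic sequent calculus.
\item $\mathrm{EXPTIME}=\mathrm{NEXPTIME}$.
\end{enumerate}
This remains true if (1) is limited to hypersequent calculi with only open rules, no auxiliary connectives, and the ordinary subformula property.
\end{corollary}
\begin{proof}
Theorem~\ref{hyper} and Corollary~\ref{exp} show that (3) implies (1). Validity in $\mathbf{S5}\times\mathbf{S5}$ is coNEXPTIME-hard~\cite{Mar99}, so (2) implies (3). It remains to give a calculus of the limited kind for $\mathbf{S5}\times\mathbf{S5}$, which is the logic of two equivalence relations whose composition is universal~\cite{GKWZ03}. Take open versions of $\mathbf{LK}$ and of the $\mathbf{S5}$ rules $(T)$ and $(5)$ of~\cite{CLR23} for each box. Add
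\[
\frac{G\mid\Box_1\Gamma,\Box_2\Sigma\seq\Box_1\Delta,\Box_2\Pi}{G\mid\Box_1\Gamma\seq\Box_1\Delta\mid\Box_2\Sigma\seq\Box_2\Pi}.
\]
All rules preserve the property that some component is true at every world. If $H$ has no proof within $\sub(H)$, take a saturated extension. Let the worlds be its components that partition $\sub(H)$, and let $R_i$ be agreement on formulas $\Box_iB$. By $(*)$, the usual truth lemma for $\mathbf{S5}$ holds, and the displayed rule makes $R_1\circ R_2$ universal. Each component of $H$ fails at some world.
\end{proof}

\section{Cut-free Calculi without Auxiliary Connectives}\label{s:own}

Some logics can imitate the auxiliary connectives themselves. Fix $m\ge1$. Consider either all Kripke frames with relations $R_1,\dots,R_m$, or all those in which each $R_i$ is serial. A connective is \emph{forward} if it is interpreted on each frame by an operation on sets of worlds, and these operations commute with isomorphisms and with restriction to generated subframes.

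\begin{definition}[forward logic]
A \emph{forward logic} consists of the sequents true at all worlds of all models on one of these classes of frames, in a finite language of forward connectives. The language must define the Boolean connectives, the box $\Box$ of $R=\bigcup_iR_i$, and the box $\ms$ of the reflexive transitive closure of $R$.
\end{definition}

In this section a rule may have finitely many \emph{eigenvariables}. In an instance they are replaced, in the same way in all tuples, by distinct variables. These must not occur in the conclusion or in any formula substituted for another variable. A modification $\Theta$ may contain the eigenvariables; in $\Theta[\sub(S)]$ they are renamed to fixed variables outside $S$. Lemma~\ref{search} holds with the same proof.

\begin{theorem}\label{own}
A forward logic is in EXPTIME iff it is presented by an analytic calculus with eigenvariables in its own language. In that case only one rule needs eigenvariables, and the proofs within $\Theta[\sub(S)]$ can be taken cut-free.
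\end{theorem}

The proof adapts the simulation of neighbourhood operators by normal modalities~\cite{KW99}. Its one special rule is a reflection rule, in the spirit of those used in proof complexity~\cite{KP89}.

\begin{proof}
One direction is Lemma~\ref{search}. Let $L$ be a forward logic in EXPTIME.

\medskip\noindent\textbf{(a) The game.}
Let $\sigma$ have a unary symbol $T$ and an $(l+1)$-ary symbol $G_c$ for each $l$-ary connective $c$. Put a finite structure $\B$ into $\K$ iff $L$ contains
\[
\{\ms(p_b\leftrightarrow c(p_{a_1},\dots,p_{a_l})):G_c(\vec a,b)\},\ \{p_b:T(b)\}\ \seq\ \{p_b:\text{not }T(b)\}.\tag{$\dagger$}
\]
This sequent has polynomial size, so the Game Lemma applies for some $k$.

\medskip\noindent\textbf{(b) The calculus.}
The eigenvariables are $z$, a variable $z_t$ for each state symbol $t$, and $z_i^+,z_i^-$ for $i\le k$. Write $\Diamond$ for $\neg\Box\neg$. For an $l$-ary state symbol $t$ put
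\[
[t](x_1,\dots,x_l)=\Diamond\Bigl(z_t\land\bigwedge_{i\le l}\bigl(\Box(z_i^+\to x_i)\land\Box(z_i^-\to\neg x_i)\bigr)\Bigr).
\]
Let $\pi(\vec x)$ be the conjunction of the clauses, read as formulas with $[t]$ in place of each state symbol $t$, and of the following formulas for $t\in\tau$ and $j=0,1$:
\[
[\nx t](\vec x)\to\Box(z\to[t](\vec x)),\qquad
\neg[\nx t](\vec x)\to\Box(z\to\neg[t](\vec x)),\qquad
\Diamond(z\land[N_j](x_1)).
\]
The calculus consists of $\mathbf{LK}$ and three rules:
\[
\frac{A,\Gamma\seq\Delta}{\ms A,\Gamma\seq\Delta}\qquad
\frac{\ms\Sigma,\Gamma\seq A}{\ms\Sigma,\Box\Gamma\seq\Box A}\qquad
\frac{z,[\start],\Pi,[T](\Gamma)\seq[T](\Delta)}{\Gamma\seq\Delta}\ (\mathit{ref})
\]
Here $\Pi$ is any finite set of formulas $\ms(z\to\pi(\vec B))$ and $[G_c](\vec B,c(\vec B))$. The eigenvariables of $(\mathit{ref})$ do not occur in $\Gamma$, $\Delta$ or the $\vec B$. The first two rules are clearly sound.

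\medskip\noindent\textbf{(c) Soundness of $(\mathit{ref})$.}
Suppose $\Gamma\seq\Delta$ fails at a world $u_0$ of a model $M$. Let $\A$ have as its domain all sets of worlds of $M$. Interpret $G_c$ as the graph of $c$, and let $T(a)$ mean $u_0\in a$. For each finite substructure, interpreting $p_a$ as $a$ refutes $(\dagger)$ at $u_0$. So there is a closed set $W$ containing a state $s_0$ that makes $\start$ true and has $\sigma$-part $\A$.

Build a new model from the following parts:
\begin{itemize}
\item a world for each $s\in W$, marked $z$;
\item a world $(t,\vec a)$ for each atom $t(\vec a)$ with $t$ a state symbol, marked $z_t$;
\item for each world $u$ of $M$, each $i\le k$ and each sign $\pm$, a separate copy of $M$ in which only $u$ is marked, by $z_i^\pm$. Call this world $u_i^\pm$.
\end{itemize}
Each eigenvariable is true exactly at the worlds it marks. The other variables are interpreted in the copies as in $M$, and are false elsewhere. Add the following edges to every relation. A state $s$ sees the members of $W$ that follow it, and the worlds $(t,\vec a)$ with $s(t(\vec a))=1$. A world $(t,\vec a)$ sees itself, the worlds $u_i^+$ with $u\in a_i$, and the worlds $u_i^-$ with $u\notin a_i$. The frame is serial if that of $M$ is.

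Each copy of $M$ is a generated subframe. So a formula $B$ without eigenvariables has there the same truth set $|B|$ as in $M$. At $(t,\vec a)$, the two boxes concerning $B_i$ in $[t](\vec B)$ therefore hold iff $a_i=|B_i|$. It follows that
\[
[t](\vec B)\text{ is true at }s\quad\text{iff}\quad s(t(|B_1|,\dots,|B_l|))=1.
\]
Since $W$ is closed, each $z\to\pi(\vec B)$ is true everywhere. Hence the premise of $(\mathit{ref})$ fails at $s_0$.

\medskip\noindent\textbf{(d) Completeness.}
Let $\Gamma\seq\Delta$ be valid, with set of subformulas $F$; this set is nonempty. Take the instance of $(\mathit{ref})$ in which $\Pi$ contains all permitted formulas whose arguments lie in $F$. Regard $z$ and the expressions $[t](\vec B)$ as distinct atoms. The premise then has the form $\ms\Sigma,\Gamma'\seq\Delta'$, with $\Sigma,\Gamma',\Delta'$ in the basic modal language.

We use the completeness of cut-free $\mathbf K$ with global assumptions~\cite{Fit83}. Either this sequent has a cut-free proof from its subformulas using $\mathbf{LK}$ and the first two rules, or some Kripke model makes $\Sigma$ true everywhere and refutes $\Gamma'\seq\Delta'$ somewhere.

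Suppose the second case holds. By the definition of $\pi$, the $F$-states of the worlds satisfying $z$ form a closed set. One of them makes $\start$ and all $G_c(\vec B,c(\vec B))$ true, and makes $T$ true on $\Gamma$ and false on $\Delta$. Lemma~\ref{game}(2) gives a quotient map $h:F\to\B$ with $\B\notin\K$. Take a world refuting $(\dagger)$ and pass to the submodel it generates. All the equivalences in $(\dagger)$ hold throughout this submodel. Interpret each variable $p\in F$ as $p_{h(p)}$. By induction, every $B\in F$ has the truth set of $p_{h(B)}$. So $\Gamma\seq\Delta$ fails, a contradiction.

Thus the first case holds. Restore the formulas $[t](\vec B)$ and apply $(\mathit{ref})$. The result is a cut-free proof within $\Theta[F]$, where $\Theta$ consists of the subformulas of $\ms(z\to\pi(\vec x))$ and of the $[t](\vec x)$.
\end{proof}

\begin{corollary}
The logic of common knowledge over $\mathbf K_m$ and the logic CTL have finite, cut-free, analytic sequent calculi with eigenvariables in their own languages.
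\end{corollary}
\begin{proof}
Both are forward logics, and both are in EXPTIME~\cite{HM92,EH85}.
\end{proof}

Earlier calculi with well-founded proofs for these logics use cuts on unbounded disjunctions of conjunctions~\cite{AJ05}, a rule whose number of premises grows with the sequent~\cite{JKS07}, or formulas annotated with histories~\cite{BL08}. Here there are finitely many rule schemata, and each valid sequent needs only polynomially many formulas.

\begin{remark}\label{needed}
Auxiliary connectives cannot be avoided for all logics, even with eigenvariables. Let $U=\{g^Ne:N\text{ is a power of }2\}$. The logic $L_U$ from Corollary~\ref{exp} is decidable in polynomial time. Suppose a calculus in the language $\{g,e\}$ presents it. Let $N$ be a large power of $2$ and put $L'=L_{U\setminus\{g^Ne\}}$. A proof of $\seq g^Ne$ contains an inference with premises in $L'$ and conclusion outside $L'$. This remains so after deleting all but at most two context instances per premise, which leaves boundedly many substituted formulas.

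Let $d$ bound the depth of the formulas in the rules. For large $N$ there is an interval $I\subseteq(N/2,2N)$ containing $N$ whose endpoints are farther than $d$ from $0$ and from the exponent of every substituted formula. Replace $g^je$ by $g^jp$ for all $j\in I$, with $p$ fresh. The result is an instance of the same rule. Its premises are in $L_U$ and its conclusion is not, a contradiction.
\end{remark}

\section{Conclusions}

For calculi with all structural rules, and up to auxiliary connectives, the modified subformula properties of arity at least two are classified by deterministic time. The difference between sequents and hypersequents is the difference between EXPTIME and coNEXPTIME. In particular, a proof that some EXPTIME logic has no analytic sequent calculus must use a restriction on the language, the modification or the shape of the rules.

\emph{Future work.} Unary modifications, including the analytic cut property itself, are not classified here. Our construction stores an equality relation and an order, and both need binary connectives. By Remark~\ref{needed}, a classification of all logics in their own languages needs more than complexity; the intermediate logics are a natural next case. Finally, our proof of cut-restriction is semantic. It is open whether it can be carried out by stepwise reductions like those of~\cite{CLR23}.

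\end{document}
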